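\documentclass[11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
\def\@oddfoot{}\let\@evenfoot\@oddfoot}
\makeatother

\begin{document}

\begin{frontmatter}
\title{$A_\infty$ majorants, extrapolation and the $C_p$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Cejas, Li, P\'erez and Rivera-R\'{\i}os that the Coifman--Fefferman estimate and its vector-valued extension hold in $L^p(w)$ whenever $0<p<\infty$ and $w\in C_{\max\{1,p\}+\epsilon}$. We write down a Muckenhoupt weight $v\ge w$, depending on $f$, such that $\|Mf\|_{L^p(v)}\le c\|Mf\|_{L^p(w)}$. This reduces the theorem to its classical $A_\infty$ case. The same construction gives the weak type and multilinear versions.
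\end{abstract}
\end{frontmatter}

\setcounter{tocdepth}{1}
\renewcommand*\contentsname{Summary}
\tableofcontents

\section{Introduction and main results}

In this paper a weight is a locally integrable function $w\ge0$ on $\R^n$ that is not almost everywhere zero. Write $\av{w}_Q$ for its average over a cube $Q$, and $M$ for the Hardy--Littlewood maximal operator. The Muckenhoupt classes $A_s$, $1<s<\infty$, and $A_1$ are defined by the finiteness of
\[
[w]_{A_s}=\sup_Q\,\av{w}_Q\av{w^{-\frac1{s-1}}}_Q^{s-1},
\qquad
[w]_{A_1}=\|Mw/w\|_{L^\infty},
\]
and their union is $A_\infty$. Coifman and Fefferman \cite{CF} proved that a singular integral $T$ satisfies
\begin{equation}\label{eq:CF}
\|Tf\|_{L^p(w)}\le c\,\|Mf\|_{L^p(w)}
\end{equation}
for $0<p<\infty$ and $w\in A_\infty$. Muckenhoupt \cite{M} found that \eqref{eq:CF} also holds for weights outside $A_\infty$, and introduced a weaker condition. A weight $w$ belongs to $C_\rho$ if there are $K>0$ and $0<\theta<1$ such that
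\begin{equation}\label{eq:Cp}
w(E)\le K\Big(\frac{|E|}{|Q|}\Big)^{\theta}\int_{\R^n}(M\chi_Q)^\rho\,w
\end{equation}
for all cubes $Q$ and measurable sets $E\subseteq Q$. He showed that, for the Hilbert transform and $p>1$, \eqref{eq:CF} implies $w\in C_p$. Sawyer \cite{S} proved that $w\in C_{p+\epsilon}$ is sufficient when $p>1$, and Yabuta \cite{Y} proved the same for the Fefferman--Stein inequality between $M$ and the sharp maximal operator $M^\#$.

\subsection{Coifman--Fefferman estimates for $C_p$ weights}

Cejas, Li, P\'erez and Rivera-R\'{\i}os \cite{CLPR} extended Sawyer's theorem to all $p>0$ and to a wide class of operators. Put $M^\#_\delta g=M^\#(|g|^\delta)^{1/\delta}$. For $\bm f=\{f_j\}$ and $1<q<\infty$, put $|\bm f|_q=(\sum_j|f_j|^q)^{1/q}$ and $\overline T_q\bm f=(\sum_j|Tf_j|^q)^{1/q}$. The operators in question are those that satisfy, for some $0<\delta<1$ and $c_T>0$, one of the pointwise estimates
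\begin{align}
M^\#_\delta(Tf)&\le c_T\,Mf,\tag{$D$}\\
M^\#_\delta(\overline T_q\bm f)&\le c_T\,M(|\bm f|_q).\tag{$D_q$}
\end{align}
Calder\'on--Zygmund operators satisfy both \cite{AP,PT}, and further examples are listed in \cite{CLPR}. We say that $g$ \emph{vanishes at infinity} if, for each $t>0$,
\[
|\{x\in[-R,R]^n:|g(x)|>t\}|=o(R^n)\qquad\text{as }R\to\infty .
\]
Our purpose is to give a short proof of the following result, which is Theorem 17 in the first arXiv version of \cite{CLPR}.

\begin{thm}[Cejas, Li, P\'erez and Rivera-R\'{\i}os]\label{thm:main}
Let $0<p<\infty$, $\epsilon>0$ and $w\in C_{\max\{1,p\}+\epsilon}$. If $T$ satisfies $(D)$, then
\[
\|Tf\|_{L^p(w)}\le c\,\|Mf\|_{L^p(w)}.
\]
If $1<q<\infty$ and $T$ satisfies $(D_q)$, then
\[
\|\overline T_q\bm f\|_{L^p(w)}\le c\,\|M(|\bm f|_q)\|_{L^p(w)}.
\]
Each estimate holds whenever the function on its left-hand side vanishes at infinity or belongs to $L^p(w)$. The constant depends only on $n,p,\epsilon,\delta,c_T,K,\theta$.
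\end{thm}

\begin{rem}
An a priori condition is implicit in \cite{CLPR}, and one is needed because $M^\#$ does not see constants. The operator $Tf\equiv\int_{[0,1]^n}f$ satisfies $(D)$ and fails \eqref{eq:CF} for $w=1$ and $p=2$. Decay at infinity is automatic if, for example, $T$ is of weak type $(1,1)$ and $f\in L^1$.
\end{rem}

The proof in \cite{CLPR} is a reduction to Yabuta's theorem. That theorem rests on Sawyer's estimate for Marcinkiewicz integrals, which sums the tails $\int(M\chi_Q)^\rho w$ over the Whitney cubes of all the level sets of a maximal function. It is proved by a recursion between levels, an absorption, and a separate argument for finiteness. Estimates of the same kind underlie the sparse approach in \cite{CLPR} and \cite{CLRT}. Lerner gave another proof of Yabuta's theorem, based on duality \cite{L1}. He also characterized the corresponding weak type inequalities by a condition $SC_p$ \cite{L2}, where the inclusion $C_{p+\epsilon}\subset SC_p$ is deduced from Yabuta's theorem.

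Recently Lerner and Ombrosi \cite{LO} settled Muckenhoupt's conjecture by showing that $C_p$ itself is sufficient when $p>1$. Their proof combines sparse domination, three dyadic grids, telescoping over stopping trees, an entropy estimate and an absorption. We do not recover that endpoint result.

\subsection{$A_\infty$ majorants}

We shall not estimate any operator against a $C_\rho$ weight. Instead we replace the weight by a larger one in $A_\infty$.

\begin{thm}\label{thm:maj}
Let $1<s<\rho$, $w\in C_\rho$ and $u\in A_1$, and suppose that $\int u^sw<\infty$. Then there is a weight $v$ such that
\[
w\le v\ \text{ a.e.},\qquad \int_{\R^n}u^sv\le c\int_{\R^n}u^sw,\qquad [v]_{A_s}\le c,
\]
where $c$ depends only on $n,s,\rho,K,\theta$ and an upper bound for $[u]_{A_1}$.
\end{thm}

Theorem \ref{thm:main} follows on taking $u=(Mf)^{p/s}$ with $s>\max\{1,p\}$, since then
\[
\int|Tf|^pw\le\int|Tf|^pv\le c\int(Mf)^pv\le c\int(Mf)^pw,
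\]
the middle step being the classical $A_\infty$ estimate. The weight $v$ is given by an explicit formula, and its properties come from one observation (Lemma \ref{lem:key}): every cube has a suitable dilate on which $w$ satisfies an ordinary reverse H\"older inequality. No tails are summed over a family of cubes, so no Whitney decomposition, Marcinkiewicz integral or sparse family is needed.

Several ingredients come from earlier work.
\begin{itemize}
\item The function $\Psi$ in \eqref{eq:v} is the bilinear maximal function $\mathcal M_{s,r}(u,w)$ that Lerner used in \cite{L1}. The link between the Fefferman--Stein inequality and bounds for $M$ on a dual space is also his \cite{L1,L3}.
\item Majorants of the form $u^{1-s}\Psi$ are modelled on Rubio de Francia's extrapolation \cite{R}, and the check of the $A_s$ condition follows Coifman and Rochberg \cite{CR}.
\item The reverse H\"older form of \eqref{eq:Cp} is known; see \cite{Ca}. Cubes whose tail is comparable to the average of $w$ play a role in \cite{LO}. Our choice of a dilate resembles the choice of doubling cubes in non-homogeneous analysis \cite{T}.
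\end{itemize}
As far as we know, the pointwise bound \eqref{eq:pointwise} and this direct construction of a majorant are new.

\subsection{Extrapolation, weak type and multilinear estimates}

Theorem \ref{thm:maj} does not mention any operator, so it transfers other estimates as well. The results of this subsection are not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:extra}
Let $m\ge1$, and let $g,H\ge0$ be measurable functions with $H^b\in A_1$ for all $0<b<1/m$. Suppose that there are nondecreasing functions $\varphi_{t,s}$ such that
\begin{equation}\label{eq:hyp}
\|g\|_{L^t(v)}\le\varphi_{t,s}([v]_{A_s})\,\|H\|_{L^t(v)}
\qquad(0<t<\infty,\ 1<s<\infty,\ v\in A_s).
\end{equation}
If $0<p<\infty$ and $w\in C_\rho$ with $\rho>\max\{1,mp\}$, then
\[
\|g\|_{L^p(w)}\le c\,\|H\|_{L^p(w)},\qquad
\|g\|_{L^{p,\infty}(w)}\le c\,\|H\|_{L^{p,\infty}(w)}.
\]
Here $c$ depends on $g$ and $H$ only through the $\varphi_{t,s}$ and bounds for $[H^b]_{A_1}$.
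\end{thm}

For $\vec f=(f_1,\dots,f_m)$ let $\mathcal M(\vec f)(x)=\sup_{Q\ni x}\prod_i\av{|f_i|}_Q$.

\begin{cor}\label{cor}
Let $0<p<\infty$ and $\epsilon>0$.
\begin{enumerate}
\item For functions $Tf$ and $\overline T_q\bm f$ that vanish at infinity, Theorem \ref{thm:main} holds with $L^{p,\infty}(w)$ in place of $L^p(w)$ on both sides.
\item Let $T$ be an $m$-linear Calder\'on--Zygmund operator in the sense of \cite{LOPTT}, and let $w\in C_{\max\{1,mp\}+\epsilon}$. Then $\|T(\vec f)\|_{L^p(w)}\le c\|\mathcal M(\vec f)\|_{L^p(w)}$ for bounded compactly supported $f_i$, and likewise in $L^{p,\infty}(w)$.
\end{enumerate}
\end{cor}

\begin{rem}
In the same way, Theorem \ref{thm:extra} applies to the $A_\infty$ estimates for commutators, with $H=M(Mf)$ \cite{P}, and for rough singular integrals, with $H=Mf$ \cite{LPRR}. The resulting $C_\rho$ estimates are due to \cite{CLPR} and \cite{CLRT}.
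\end{rem}

Section \ref{sec:prelim} lists the classical facts that we use. Theorems \ref{thm:maj} and \ref{thm:main} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:extra} and its corollary in Section \ref{sec:extra}. The Appendix recalls the proof of the $A_\infty$ sharp function inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\lambda Q$ is its concentric dilate. For $t>0$ we write $\av{h}_{t,Q}=\av{|h|^t}_Q^{1/t}$ and $M_th=M(|h|^t)^{1/t}$. The sharp maximal function is
\[
M^\#F(x)=\sup_{Q\ni x}\av{|F-\av{F}_Q|}_Q .
\]
The symbol $\lesssim$ hides a constant that depends only on the parameters allowed in the statement being proved.

\subsection{Classical estimates}

If $u\in A_1$, then $0<u<\infty$ a.e., and for cubes $Q\subseteq R$,
\begin{equation}\label{eq:A1}
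\frac{|Q|}{|R|}\av{u}_Q\le\av{u}_R\le[u]_{A_1}u(x)\qquad\text{for a.e. }x\in R .
\end{equation}
We use three textbook facts about $M$; see \cite{G}. Let $0<b<1$. The first is Kolmogorov's inequality
\begin{equation}\label{eq:Kol}
\av{(Mh)^b}_Q\le c_{n,b}\Big(\frac1{|Q|}\int_{\R^n}|h|\Big)^b .
\end{equation}
The second is the theorem of Coifman and Rochberg \cite{CR}: if $Mh$ is neither identically $0$ nor identically $\infty$, then it is finite a.e. and
\begin{equation}\label{eq:CR}
[(Mh)^b]_{A_1}\le c_{n,b}.
\end{equation}
The third is the inequality of Fefferman and Stein \cite{FS1}, valid for every weight $u$:
\begin{equation}\label{eq:FS}
\int_{\R^n}(Mh)^2u\le c_n\int_{\R^n}|h|^2Mu .
\end{equation}
We also need the $A_\infty$ version of the sharp function inequality of \cite{FS2}; see \cite{St}.

\begin{prop}\label{prop:sharp}
Let $0<t<\infty$, $v\in A_s$ and $F\in L^1_{\rm loc}$, with $M^\#F\in L^t(v)$. Then there is a constant $a$ such that
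\[
\|F-a\|_{L^t(v)}\le c\,\|M^\#F\|_{L^t(v)},
\]
where $c$ depends only on $n,t,s$ and an upper bound for $[v]_{A_s}$. If $F$ vanishes at infinity, then $a=0$.
\end{prop}

\section{Proofs of the $C_p$ estimates}\label{sec:proofs}

\subsection{A lemma on dilates}

Let $1<s<\rho$ and let $w$ satisfy \eqref{eq:Cp}. Put $r=1+\theta$ and
\[
N(Q)=\sup_{k\ge0}\,2^{-kn(s-1)}\av{w}_{2^kQ}.
\]

\begin{lem}\label{lem:key}
If $N(Q)<\infty$, then there is a cube $R\supseteq Q$ such that
\[
\av{w}_{r,Q}\lesssim\Big(\frac{|Q|}{|R|}\Big)^{s-1}\av{w}_{1/2,R}.
\]
\end{lem}

\begin{proof}
Since $M\chi_Q\lesssim2^{-kn}$ outside $2^{k-1}Q$, and $\rho>s$,
\[
\frac1{|Q|}\int_{\R^n}(M\chi_Q)^\rho w\lesssim\sum_{k\ge0}2^{-kn(\rho-1)}\av{w}_{2^kQ}\lesssim N(Q).
\]
Apply \eqref{eq:Cp} to $E=\{x\in Q:w(x)>\lambda\}$. As $\lambda|E|\le w(E)$, we get $|E|/|Q|\lesssim(N(Q)/\lambda)^{1/(1-\theta)}$. Since $r<1/(1-\theta)$, integration in $\lambda$ gives
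\begin{equation}\label{eq:RH}
\av{w}_{r,Q}\lesssim N(Q).
\end{equation}

Now choose a dilate $R=2^kQ$ at which the supremum is nearly attained:
\begin{equation}\label{eq:choice}
N(Q)\le2\cdot2^{-kn(s-1)}\av{w}_R .
\end{equation}
Every dilate $2^jR$ competes in the supremum defining $N(Q)$, so
\[
N(R)\le2^{kn(s-1)}N(Q)\le2\av{w}_R .
\]
Hence \eqref{eq:RH}, applied to $R$, gives $\av{w}_{r,R}\lesssim\av{w}_R$. By H\"older's inequality, with $\alpha=\frac{r-1}{2r-1}$,
\[
\av{w}_R\le\av{w}_{1/2,R}^{\alpha}\av{w}_{r,R}^{1-\alpha}\lesssim\av{w}_{1/2,R}^{\alpha}\av{w}_R^{1-\alpha}.
\]
Thus $\av{w}_R\lesssim\av{w}_{1/2,R}$. Together with \eqref{eq:RH} and \eqref{eq:choice}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maj}}

Define
\begin{equation}\label{eq:v}
\Psi(x)=\sup_{Q\ni x}\,\av{u}_Q^{s-1}\av{w}_{r,Q},\qquad v=u^{1-s}\,\Psi .
\end{equation}
By Lebesgue's differentiation theorem $\Psi\ge u^{s-1}w$ a.e., so $v\ge w$ a.e.

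\subsubsection*{The integral estimate}

By \eqref{eq:A1} we have $2^{-kn}\av{u}_Q\lesssim u$ a.e. on $2^kQ$. Therefore $|Q|\av{u}_Q^sN(Q)\lesssim\int u^sw<\infty$, and Lemma \ref{lem:key} applies to every cube $Q$. If $R$ is the cube it provides, the two inequalities in \eqref{eq:A1} give
\[
\av{u}_Q^{s-1}\av{w}_{r,Q}\lesssim\av{u}_R^{s-1}\av{w}_{1/2,R}\lesssim\av{u^{s-1}w}_{1/2,R}.
\]
Since $R\supseteq Q$, it follows that
\begin{equation}\label{eq:pointwise}
\Psi\lesssim M_{1/2}(u^{s-1}w).
\end{equation}
Now \eqref{eq:FS}, with $h=(u^{s-1}w)^{1/2}$, yields
\[
\int u^sv=\int\Psi\,u\lesssim\int(Mh)^2u\lesssim\int u^{s-1}w\,Mu\lesssim\int u^sw .
\]

\subsubsection*{The $A_s$ condition}

Fix a cube $Q$ and let $\mu=\inf_Q\Psi$. Then $\mu>0$ because $w$ is not a.e. zero, and $\mu<\infty$ by the last display. Let $x\in Q$ and let $P$ be a cube containing $x$. If $\ell(P)\le\ell(Q)$, then $P\subseteq3Q$; otherwise $Q\subseteq3P$. Accordingly,
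\[
\av{u}_P^{s-1}\av{w}_{r,P}\le Mu(x)^{s-1}M_r(w\chi_{3Q})(x)
\quad\text{or}\quad
\av{u}_P^{s-1}\av{w}_{r,P}\le3^{ns}\mu .
\]
Take the supremum over $P$, divide by $u(x)^{s-1}$, and use $\av{u}_Q\le Mu(x)\lesssim u(x)$. This gives
\[
v\lesssim M_r(w\chi_{3Q})+\mu\av{u}_Q^{1-s}\qquad\text{a.e. on }Q.
\]
By \eqref{eq:Kol} with $b=1/r$, the average of the first term over $Q$ is at most a constant times
\[
\av{w}_{r,3Q}\le\mu\av{u}_{3Q}^{1-s}\lesssim\mu\av{u}_Q^{1-s}.
\]
So $\av{v}_Q\lesssim\mu\av{u}_Q^{1-s}$. On the other hand $v\ge\mu u^{1-s}$ on $Q$, so $\av{v^{-1/(s-1)}}_Q^{s-1}\le\mu^{-1}\av{u}_Q^{s-1}$. Multiplying these two bounds gives $[v]_{A_s}\lesssim1$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $(g,h)$ be $(Tf,f)$ or $(\overline T_q\bm f,|\bm f|_q)$. Put $F=|g|^\delta$ and $t=p/\delta$, so that $(M^\#F)^t\le c_T^p(Mh)^p$. We may assume that $Mh\in L^p(w)$. Suppose first that $h$ is not a.e. zero, and take
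\[
s=\max\{1,p\}+\frac\epsilon2,\qquad u=(Mh)^{p/s}.
\]
As $p/s<1$, \eqref{eq:CR} gives $[u]_{A_1}\lesssim1$. Let $v$ be the weight from Theorem \ref{thm:maj}. By Proposition \ref{prop:sharp} there is a constant $a$ such that
\[
\int|F-a|^tw\le\int|F-a|^tv\lesssim\int(Mh)^pv=\int u^sv\lesssim\int u^sw=\int(Mh)^pw .
\]
If $h=0$ a.e., then $F$ equals a constant $a$, and the resulting estimate is trivial.

Since $F^t=|g|^p$, it remains to see that $a=0$. If $g$ vanishes at infinity, this is part of Proposition \ref{prop:sharp}. If $g\in L^p(w)$, then the constant $a=F-(F-a)$ belongs to $L^t(w)$. But $w(\R^n)=\infty$, for otherwise, fixing a bounded set $E$ in \eqref{eq:Cp} and letting $Q$ grow, we would get $w(E)=0$. Hence $a=0$.\qed

\section{Proofs of the extrapolation results}\label{sec:extra}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
Fix $s$ with $\max\{1,mp\}<s<\rho$. In each estimate we may assume that the right-hand side is finite. For the strong estimate, apply Theorem \ref{thm:maj} to $u=H^{p/s}$ and then \eqref{eq:hyp} with $t=p$.

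For the weak estimate, fix $t$ with $p<t<s/m$, and let $\lambda>0$. Factor the $A_1$ weight $U=(H/\lambda)^{t/s}$ as $U=uz$, with $u=\min\{U,1\}$ and $z=\max\{U,1\}$. Both factors have $A_1$ constant at most $2[U]_{A_1}$, and
\[
\int u^sw=\int_0^1t\tau^{t-1}w(\{H>\lambda\tau\})\,d\tau\le\frac{t}{t-p}\,\lambda^{-p}\|H\|_{L^{p,\infty}(w)}^p .
\]
Let $v$ be the weight that Theorem \ref{thm:maj} assigns to $u$, and put $\tilde v=vz^{-s}$. By \eqref{eq:A1} and H\"older's inequality,
\[
\av{\tilde v}_Q\lesssim\av{v}_Q\av{z}_Q^{-s},\qquad
\av{\tilde v^{-\frac1{2s-1}}}_Q^{2s-1}\le\av{v^{-\frac1{s-1}}}_Q^{s-1}\av{z}_Q^{s},
\]
so $[\tilde v]_{A_{2s}}\lesssim1$. On $\{H\le\lambda\}$ we have $\tilde v=v\ge w$. Hence \eqref{eq:hyp} gives
\[
w(\{g>\lambda,\ H\le\lambda\})\le\int(g/\lambda)^t\tilde v\lesssim\int U^s\tilde v=\int u^sv\lesssim\lambda^{-p}\|H\|_{L^{p,\infty}(w)}^p .
\]
The same bound is obvious for $w(\{H>\lambda\})$, and the proof is complete.
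\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that the maximal function $H$ on the right-hand side is neither identically $0$ nor identically $\infty$. In part 1, Proposition \ref{prop:sharp} gives \eqref{eq:hyp}, and \eqref{eq:CR} gives the $A_1$ hypothesis with $m=1$.

In part 2 we have $M^\#_\delta(T(\vec f))\le c\,\mathcal M(\vec f)$ for $0<\delta<1/m$, by \cite[Theorem 3.2]{LOPTT}. Also $T(\vec f)$ lies in a Lebesgue space with finite exponent, so it vanishes at infinity. Thus Proposition \ref{prop:sharp} again gives \eqref{eq:hyp}. Finally, on any cube $Q$,
\[
\mathcal M(\vec f)\le\prod_{i=1}^mM(f_i\chi_{3Q})+3^{nm}\inf_Q\mathcal M(\vec f).
\]
For $b<1/m$, H\"older's inequality and \eqref{eq:Kol} then give $\av{\mathcal M(\vec f)^b}_Q\lesssim\inf_Q\mathcal M(\vec f)^b$. So Theorem \ref{thm:extra} applies.
\end{proof}

\appendix
\renewcommand*{\thesection}{\Alph{section}}

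\section{The sharp function inequality for $A_\infty$ weights}

We include the standard good-$\lambda$ proof of Proposition \ref{prop:sharp}, in order to make its a priori hypotheses explicit. Since $v\in A_s$, there are $C,\eta>0$, controlled by $n$, $s$ and $[v]_{A_s}$, such that
\begin{equation}\label{eq:Ainf}
v(E)\le C(|E|/|Q|)^\eta\,v(Q)\qquad(E\subseteq Q);
\end{equation}
see \cite{CF}. In particular $v(\R^n)=\infty$.

Fix a cube $Q$ and put $G=F-\av{F}_Q$. Let $\Omega_\lambda$ be the union of the dyadic subcubes $P$ of $Q$ with $\av{|G|}_P>\lambda$. With $A=2^n+1$, we claim that for $\lambda>0$ and $0<\gamma<1$,
\begin{equation}\label{eq:gl}
v(\Omega_{A\lambda}\cap\{M^\#F\le\gamma\lambda\})\le C\gamma^\eta\,v(\Omega_\lambda).
\end{equation}
If $\lambda<\av{|G|}_Q$, the set on the left is empty. Otherwise each maximal cube $P$ of $\Omega_\lambda$ satisfies $\av{|G|}_P\le2^n\lambda$. So the dyadic maximal function of $(F-\av{F}_P)\chi_P$ exceeds $\lambda$ on $P\cap\Omega_{A\lambda}$. If $P$ meets $\{M^\#F\le\gamma\lambda\}$, the weak type $(1,1)$ inequality gives $|P\cap\Omega_{A\lambda}|\le\gamma|P|$. Applying \eqref{eq:Ainf} and summing over $P$ proves \eqref{eq:gl}.

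The integral $I_L=\int_0^Lt\lambda^{t-1}v(\Omega_\lambda)\,d\lambda$ is finite, and \eqref{eq:gl} gives
\[
A^{-t}I_L\le A^{-t}I_{AL}\le C\gamma^\eta I_L+\gamma^{-t}\|M^\#F\|_{L^t(v)}^t .
\]
Choosing $\gamma$ small and letting $L\to\infty$, we obtain
\[
\int_Q|F-\av{F}_Q|^t\,v\lesssim\|M^\#F\|_{L^t(v)}^t .
\]
Apply this to $Q_k=[-k,k]^n$. By Fatou's lemma the averages $\av{F}_{Q_k}$ are bounded, and any limit point $a$ of them satisfies the required estimate.

Finally, suppose that $F$ vanishes at infinity and $a\ne0$, and let $E=\{|F|>|a|/2\}$. By \eqref{eq:Ainf}, $v(Q_k\cap E)\le v(Q_k)/2$ for large $k$, so $v(\R^n\setminus E)=\infty$. Since $|F-a|\ge|a|/2$ outside $E$, this contradicts $F-a\in L^t(v)$.\qed

\end{document}
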